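\documentclass[reqno,12pt]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}
\usepackage[margin=3.5cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\0}{\mathbf{0}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\uu}{\underline{\mathbf{u}}}
\newcommand{\ve}{\varepsilon}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Counting non-free rational points]{Counting non-free rational points on smooth hypersurfaces}
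\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Browning and Sawin showed that almost all rational points on a smooth
hypersurface of low degree are free in the sense of Peyre. We deduce
their theorem from that of Birch by an elementary count, which involves no
exponential sums and which widens the range of both the dimension and the
freeness.
\end{abstract}


\maketitle

\thispagestyle{empty}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a non-singular form $f\in\ZZ[x_1,\dots,x_n]$ of degree $d\geq 3$, with
zero locus $V\subset\PP^{n-1}$. Write $N_V(B)$ for the number of
$x\in V(\QQ)$ whose standard height $H(x)$ is at most $B$. When
$n>(d-1)2^d$, a theorem of Birch \cite{birch} states that
\begin{equation}\label{eq:birch}
N_V(B)=cB^{n-d}+O_V(B^{n-d-\delta})
\end{equation}
for some $\delta>0$. The constant is
$c=\frac{1}{n-d}\omega_H(V(\mathbf{A}_\QQ))$, where $\omega_H$ denotes
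Tamagawa measure, in agreement with the predictions of Manin \cite{FMT} and
Peyre \cite{peyre-duke}.

Peyre \cite{peyre-freedom} has attached a freeness $\ell(x)\in[0,1]$ to each
rational point of a Fano variety, and has proposed that points of small
freeness be left out of Manin's conjecture. (The definition is recalled in
\S\ref{s:free}.) The proposal is correct for Grassmannians, by work of
Browning, Horesh and Wilsch \cite{BHW}, although Sawin \cite{sawin} has shown
that it does not suffice in general. For hypersurfaces it concerns
$$
N_V^{\ve\text{-free}}(B)=\#\{x\in V(\QQ): \ell(x)\geq\ve,~H(x)\leq B\}.
$$
Browning and Sawin \cite[Thm.~1.1 and \S5]{BS} proved that
\eqref{eq:birch} remains true for this counting function when
\begin{equation}\label{eq:BS}
n>3(d-1)2^{d-1},\qquad
0\leq\ve<c_{d,n}=\frac{2n-3(d-1)2^d}{n(d^2-2d+3)-3(d-1)2^d}.
\end{equation}
Our aim is to give a simpler proof. It yields the following statement, in
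which
$$
w=3\cdot2^{d-2}-2\quad\text{ and }\quad n_d=\max\{(d+2)w,~d(2^d-2)\}.
$$

\begin{theorem}\label{t:main}
Suppose that $d\geq3$, $n>n_d$ and $0\leq\ve<1-n_d/n$. Then there is a
$\delta>0$ for which
$$
N_V^{\ve\text{-free}}(B)=cB^{n-d}+O_{V,\ve}(B^{n-d-\delta}),
$$
with the same constant $c$ as in \eqref{eq:birch}.
\end{theorem}

The whole range \eqref{eq:BS} is covered, as we check at the end of
\S\ref{s:minor}. For $d=3,4,5$ the thresholds $24,72,192$ for $n$ become
$20,60,154$. Moreover, the bound for $\ve$ tends to $1$ as $n\to\infty$,
whereas $c_{d,n}$ tends to $2/(d^2-2d+3)$.

As in \cite{BS}, we quote \eqref{eq:birch}, which is the case $\ve=0$, and
the problem is to show that only $O(B^{n-d-\delta})$ points have
$\ell(x)<\ve$. Browning and Sawin do this by applying the circle method to the
pair of equations $f(\x)=\y.\nabla f(\x)=0$. They evaluate a main term
precisely enough to cancel it, which calls for Poisson summation, M\"obius
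inversion and attention to the primes of bad reduction. They then combine two
different Weyl estimates in a double integral over the minor arcs.

None of these steps is needed here, because the equation $f(\x)=0$ can be
discarded. At a point of small freeness the line $\RR\nabla f(\x)$ narrowly
misses an integer vector, and this event is already rare enough among
\emph{all} $\x\in\ZZ^n$. Let $E(R,Y)$ be the number of non-zero
$\x\in\ZZ^n\cap[-R,R]^n$ such that
$$
0<\dist(\z,\RR\nabla f(\x))\leq 1/Y\quad\text{ for some $\z\in\ZZ^n$},
$$
where $\dist$ denotes Euclidean distance.

\begin{theorem}\label{t:count}
Suppose that $d\geq3$, $n>2w$ and $\eta>0$. For $1\leq Y\leq R$ we have
$$
E(R,Y)\ll_{f,\eta}R^{n+\eta}\left(Y^{2-n/w}+R^{d-1}Y^{1-n/(2^{d-1}-1)}\right).
$$
\end{theorem}

To prove this we fix a real number $\beta$ and count the $\x$ for which
$\beta\nabla f(\x)$ is nearly integral. A very short argument in
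\S\ref{s:major} shows that $\beta$ never lies on a major arc, so that there is
no main term to compute. The other $\beta$ are handled in \S\ref{s:minor} by a
single induction, based on the Cauchy--Schwarz inequality.

That induction is a version for sets of a technique developed for exponential
sums. The stratification of the shifts is that of Browning and Heath-Brown
\cite{BHB}, and their lengths are chosen as by Browning and Prendiville
\cite{BP}. Closest to our argument is the work of Diao and Wurzinger
\cite[\S2]{DW}, who improve Birch's theorem by running the same induction with
dilated shifts. They choose the dilations on average over the frequency and
finish with Deligne's estimate. We choose them for each $\beta$ separately and
finish with linear algebra, after one use of Davenport's shrinking lemma.
Function field analogues of the sets that we count have been bounded, by
algebraic means and for another purpose, by Hase-Liu \cite{HL}. No result from
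these papers is assumed below.

We write $|\cdot|$ for the supremum norm, $\|\cdot\|$ for the Euclidean norm,
and $\langle\cdot\rangle$ for the distance in the supremum norm to the nearest
integer or integer vector. Implied constants may depend on $f$, $\ve$ and
$\eta$, but on nothing else.

\section{The geometry of numbers and Diophantine approximation}\label{s:geom}

By a {\em lattice} we mean a free $\ZZ$-module $T$ of finite rank, with a
Euclidean norm on $T\otimes\RR$. Its smallest {\em slope} is
$$
\mu_{\min}(T)=\min_{T'}\frac{-\log\det(T')}{\rank(T')},
$$
where $T'$ runs over the non-zero torsion-free quotients of $T$, with the
quotient norm. This is the last slope of the polygon in
\cite[D\'ef.~4.4]{peyre-freedom}. If $T'$ attains the minimum and has rank
$r$, then its dual is a sublattice of the dual of $T$, with determinant
$\exp(r\mu_{\min}(T))$. By Minkowski's first theorem there is therefore a
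non-zero homomorphism $\phi:T\to\ZZ$ whose operator norm satisfies
\begin{equation}\label{eq:mink}
\|\phi\|\ll_{\rank(T)}\exp(\mu_{\min}(T)).
\end{equation}

The first of our two preliminary lemmas is the shrinking lemma of Davenport
\cite[Lemma~12.6]{dav}. An elementary proof has been given by Bernert
\cite{bernert}, and we include a short one for completeness.

\begin{lemma}\label{lem:shrink}
For a real symmetric $n\times n$ matrix $\gamma$ and $P,\Delta>0$, put
$$
N_\gamma(P,\Delta)=\#\{\bu\in\ZZ^n:|\bu|\leq P,~\langle\gamma\bu\rangle\leq\Delta\}.
$$
If $2nP\Delta<1$ and $0<\theta\leq1$, then
$N_\gamma(P,\Delta)\ll_n\theta^{-n}N_\gamma(\theta P,\theta\Delta)$.
\end{lemma}

\begin{proof}
For each $\bu$ counted by $N_\gamma(P,\Delta)$, choose
$\e\in\gamma\bu+\ZZ^n$ with $|\e|\leq\Delta$. Given two such pairs, the
symmetry of $\gamma$ shows that $\bu.\e'-\bu'.\e$ is an integer. Its modulus
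is at most $2nP\Delta<1$, so it vanishes. Hence the points
$(\bu/P,\e/\Delta)\in[-1,1]^{2n}$ span an isotropic subspace for the standard
symplectic form on $\RR^{2n}$, and such a subspace has dimension at most $n$.
These points can therefore be sorted into $O_n(\theta^{-n})$ classes of
diameter at most $\theta$. On subtracting one member of a class from each of
its members, we see that no class has more than
$N_\gamma(\theta P,\theta\Delta)$ elements.
\end{proof}

For $Q\geq1$ and $\beta\in\RR$ we set
$$
\xi_Q(\beta)=\min_{1\leq q\leq Q}\langle q\beta\rangle.
$$
This is at most $1/Q$, by Dirichlet's theorem. The second lemma says that we
can raise it towards this limit by passing to a multiple of $\beta$.

\begin{lemma}\label{lem:dilate}
Let $\beta\in\RR$ and $L,Q\geq1$. There is a positive integer $m\leq L$ with
$$
\xi_Q(m\beta)\gg\frac{\min\{L\xi_Q(\beta),1/Q\}}{\log2Q}.
$$
\end{lemma}

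\begin{proof}
Put $\xi=\xi_Q(\beta)$. We can take $m=1$ unless $0<\xi<1/(2Q)$, which we now
assume. Write $\xi=|q\beta-a|$ with $1\leq q\leq Q$, noting that $\gcd(a,q)=1$
by minimality. The least prime $\varpi\nmid q$ is $O(\log2Q)$, by Chebyshev's
estimate. Let $m\geq 1$ be the largest power of $\varpi$ not exceeding
$\min\{L,1/(2Q\xi)\}$. It is enough to show that $\xi_Q(m\beta)\geq m\xi$.

For any integer $1\leq v\leq Q$ we have
$$
\left|vm\beta-\frac{vma}{q}\right|=\frac{vm\xi}{q}\leq\frac1{2q}.
$$
If $q\mid v$, this gives $\langle vm\beta\rangle=vm\xi/q\geq m\xi$. If
$q\nmid v$, then $q\nmid vma$ and so
$\langle vm\beta\rangle\geq1/(2q)\geq1/(2Q)\geq m\xi$.
\end{proof}

\section{Non-free points and the gradient}\label{s:free}

Let $x\in V(\QQ)$ be represented by a primitive vector $\x\in\ZZ^n$. By the
Euler sequence, the tangent lattice of $\PP^{n-1}$ at $x$ is $\ZZ^n/\ZZ\x$,
in which the class of $\y$ has length $\dist(\y,\RR\x)/\|\x\|$. The vectors
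tangent to $V$ form the sublattice
$$
T_x=\Lambda_x/\ZZ\x,\quad\text{ where }\quad
\Lambda_x=\{\y\in\ZZ^n:\y.\nabla f(\x)=0\}.
$$
Peyre's freeness \cite[D\'ef.~4.11]{peyre-freedom} is
$$
\ell(x)=\frac{\max\{(n-2)\mu_{\min}(T_x),0\}}{h(x)},
$$
where $h(x)=(n-d)\log\|\x\|+O(1)$ is the logarithmic anticanonical height. A
different choice of adelic metric on $V$ would alter $\mu_{\min}(T_x)$ and
$h(x)$ by $O(1)$, which has no effect on what follows. We ignore the finitely
many points with $h(x)\leq0$.

\begin{lemma}\label{lem:free}
If $\ell(x)<\ve$, then there is a vector $\z\in\ZZ^n$ such that
$$
0<\dist(\z,\RR\nabla f(\x))\ll\|\x\|^{\ve-1}.
$$
\end{lemma}

\begin{proof}
Since $n-d\leq n-2$, the hypothesis gives
$\mu_{\min}(T_x)\leq\ve\log\|\x\|+O(1)$. Thus \eqref{eq:mink} provides a
non-zero homomorphism $\phi:\Lambda_x\to T_x\to\ZZ$ whose linear extension
satisfies
$$
|\phi(\y)|\ll\|\x\|^{\ve-1}\|\y\|
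$$
on the hyperplane $\Lambda_x\otimes\RR=\nabla f(\x)^\perp$. As $\Lambda_x$ is
a direct summand of $\ZZ^n$, we have $\phi(\y)=\z.\y$ for some $\z\in\ZZ^n$.
Take $\y$ to be the orthogonal projection of $\z$ onto the hyperplane, which
is non-zero because $\phi\neq0$. Then $\phi(\y)=\|\y\|^2$ and
$\|\y\|=\dist(\z,\RR\nabla f(\x))$, whence the result.
\end{proof}

We can now deduce Theorem \ref{t:main} from Theorem \ref{t:count}. Both
\eqref{eq:birch} and Theorem~\ref{t:count} are available for $n>n_d$, since
$d(2^d-2)\geq(d-1)2^d$ and $(d+2)w>2w$. For large $R$, Lemma \ref{lem:free}
shows that the number of $x\in V(\QQ)$ with $\ell(x)<\ve$ and $R/2<|\x|\leq R$
is at most $E(R,Y)$, for some $Y\in[1,R]$ with $Y\asymp R^{1-\ve}$. By
Theorem \ref{t:count},
$$
E(R,Y)\ll R^{n+\eta}\left(R^{2-(1-\ve)n/w}+R^{d-(1-\ve)n/(2^{d-1}-1)}\right).
$$
The hypothesis $(1-\ve)n>n_d$ says precisely that both exponents inside the
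brackets are less than $-d$. Taking $\eta$ small, we obtain
$E(R,Y)\ll R^{n-d-\delta}$ for some $\delta\in(0,1)$. A sum over dyadic values
$R\ll B$ now gives
$$
N_V(B)-N_V^{\ve\text{-free}}(B)\ll B^{n-d-\delta},
$$
which together with \eqref{eq:birch} proves Theorem \ref{t:main}. The rest of
the paper is occupied with Theorem \ref{t:count}.

\section{Exclusion of the major arcs}\label{s:major}

From now on $1\leq Y\leq R$, and $k=d-1$ denotes the degree of $\nabla f$. Put
$C=1+\max_{\x\in[-1,1]^n}|\nabla f(\x)|$ and, for $\beta\in\RR$, let
$$
A_\beta=\{\x\in\ZZ^n:|\x|\leq R,~\langle\beta\nabla f(\x)\rangle\leq C/Y\}.
$$
Fix a prime $p$ with $R^kY\leq p\leq2R^kY$. We shall only need the values
$\beta=j/p$ with $0\leq j<p$, and we measure how hard they are to approximate
by
$$
Q_j=\min_{q\geq1}\max\{q,~p\langle qj/p\rangle\}.
$$
For any $Q\geq1$ we have
\begin{equation}\label{eq:few}
\#\{j:Q_j\leq Q\}\ll Q^2.
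\end{equation}
This is trivial if $Q\geq p$. If $Q<p$, then each such $j$ is the unique
solution of a congruence $qj\equiv r\bmod p$ with $1\leq q\leq Q$ and
$|r|\leq Q$.

The fractions with $Q_j$ small play the part of the major arcs. The next
result shows that they can be omitted altogether.

\begin{lemma}\label{lem:major}
We have
$$
E(R,Y)\leq\sum_{\substack{0\leq j<p\\ Q_j\geq Y/(2C)}}\#A_{j/p}.
$$
\end{lemma}

\begin{proof}
Let $\x$ be counted by $E(R,Y)$, so that $|\beta\nabla f(\x)-\z|\leq1/Y$ for
some $\beta\in\RR$ and some integer vector $\z\notin\RR\nabla f(\x)$. After
subtracting an integer multiple of $\nabla f(\x)$ from $\z$, we may suppose
that $0\leq\beta<1$. Put $j=\lfloor p\beta\rfloor$. Since
$|\nabla f(\x)|/p\leq(C-1)/Y$, we have
$$
|(j/p)\nabla f(\x)-\z|\leq C/Y,
$$
and in particular $\x\in A_{j/p}$. Now choose integers $a,q$ with
$1\leq q\leq Q_j$ and $|qj/p-a|\leq Q_j/p$. The integer vector
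$q\z-a\nabla f(\x)$ is non-zero, and so
$$
1\leq|q\z-a\nabla f(\x)|\leq\frac{Cq}{Y}+\frac{Q_j|\nabla f(\x)|}{p}
\leq\frac{2CQ_j}{Y}.
$$
Thus $j$ occurs in the sum.
\end{proof}

\section{Differencing on the minor arcs}\label{s:minor}

We start with van der Corput's inequality for sets. Let $U\geq1$ and let $m$
be a positive integer with $mU\leq R$. Cut $[-R,R]^n$ into $O((R/(mU))^n)$
boxes with sides at most $mU$, and split the integer points of each box into
residue classes modulo $m$. This produces $O((R/U)^n)$ sets, which we call
{\em $(m,U)$-cells}. Two points of the same cell differ by $m\bu$, for some
$\bu\in\ZZ^n$ with $|\bu|\leq U$. Applying Cauchy--Schwarz to the sum over the
cells, we find that any $A\subset\ZZ^n\cap[-R,R]^n$ satisfies
\begin{equation}\label{eq:vdc}
(\#A)^2\ll\left(\frac RU\right)^n\sum_{|\bu|\leq U}\#\bigl(A\cap(A-m\bu)\bigr).
\end{equation}

Repeated differencing leads to the symmetric multilinear map
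$$
\Gamma(\bu_1,\dots,\bu_k)=\partial_{\bu_1}\cdots\partial_{\bu_k}\nabla f,
$$
where $\partial_\bu$ is the derivative in the direction $\bu$. It has integer
coefficients, and $\Gamma(\x,\dots,\x)=k!\,\nabla f(\x)$. As $\nabla f$ has
degree $k$, for every $\x$ we also have
\begin{equation}\label{eq:cube}
\Gamma(\bu_1,\dots,\bu_k)=\sum_{I\subset\{1,\dots,k\}}(-1)^{k-\#I}\,
\nabla f\Bigl(\x+\sum_{i\in I}\bu_i\Bigr).
\end{equation}
Given a tuple $\uu=(\bu_1,\dots,\bu_i)$ with $0\leq i\leq k-1$, define
$$
\sigma(\uu)=\dim\{\x\in\CC^n:\Gamma(\bu_1,\dots,\bu_i,\x,\dots,\x)=\0\}.
$$
For the empty tuple we have $\sigma(\emptyset)=0$, since $f$ is non-singular.

We shall use the trivial bound for integer points: if $Z\subset\CC^n$ is
defined by $O(1)$ polynomials of degree $O(1)$, then
\begin{equation}\label{eq:trivial}
\#\{\bu\in Z\cap\ZZ^n:|\bu|\leq U\}\ll U^{\dim Z}
\end{equation}
for $U\geq1$, uniformly in the coefficients. (Slice each component by a
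coordinate which is not constant on it, and use B\'ezout's theorem and
induction on the dimension.) The following consequence shows that differencing
seldom increases $\sigma$. It is the analogue in characteristic zero of
\cite[Lemma~1]{BHB}, in the averaged form used in \cite[\S2]{DW}.

\begin{lemma}\label{lem:strata}
Let $\uu=(\bu_1,\dots,\bu_i)$ with $0\leq i\leq k-2$, and let $U\geq1$. Then,
uniformly in $\uu$,
$$
\sum_{|\bu|\leq U}U^{\sigma(\uu,\bu)}\ll U^{n+\sigma(\uu)}.
$$
\end{lemma}

\begin{proof}
The cone
$$
W=\{(\bu,\x)\in\CC^{2n}:\Gamma(\uu,\bu,\x,\dots,\x)=\0\}
$$
meets the diagonal $\bu=\x$ in a set of dimension $\sigma(\uu)$. Every
component of $W$ contains the origin, and so $\dim W\leq n+\sigma(\uu)$ by the
affine dimension theorem.

Let $0\leq s\leq n$. The tuples $(\uu,\bu)\in\CC^{(i+1)n}$ with
$\sigma(\uu,\bu)\geq s$ form a Zariski closed set, by the upper semicontinuity
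of dimension in a family of projective varieties. Specialising its equations,
we see that $Z_s=\{\bu\in\CC^n:\sigma(\uu,\bu)\geq s\}$ is defined by $O(1)$
polynomials of degree $O(1)$. The fibres of $W$ over $Z_s$ have dimension at
least $s$, whence $\dim Z_s\leq n+\sigma(\uu)-s$. By \eqref{eq:trivial}, the
terms with $\sigma(\uu,\bu)=s$ therefore contribute $O(U^{n+\sigma(\uu)})$.
\end{proof}

We are now ready for the main estimate.

\begin{lemma}\label{lem:minor}
Let $\eta>0$ and $1\leq Q\leq Y^{w/(2^k-1)}$. If $\xi_Q(\beta)\geq Q/(R^kY)$,
then
$$
\#A_\beta\ll R^{n+\eta}Q^{-n/w}.
$$
\end{lemma}

\begin{proof}
Put $K=R^{-\eta}Q^{1/w}$. Since $\eta$ is arbitrary, it suffices to show that
$\#A_\beta\ll R^nK^{-n}$. Note that $Q\leq R^2$. We may assume that $K\geq1$
and that $R$ is large in terms of $f$ and $\eta$, the bound being trivial
otherwise. Set
$$
U_i=K^{2^i}\quad(0\leq i\leq k-1)\quad\text{ and }\quad U=U_{k-1}.
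$$
We have $w=(2+4+\dots+2^{k-1})+2^{k-1}$ and $w+2^{k-1}=2(2^k-1)$, so that
\begin{equation}\label{eq:sizes}
U_1\cdots U_{k-1}U=K^w\leq R^{-\eta}Q
\quad\text{ and }\quad UQ\leq R^{-\eta}Y^2.
\end{equation}
In particular $U\leq Q$, and hence $U\leq R^{-\eta/2}Y$.

We first choose the dilations. Let $L_i=R/U_i$ for $1\leq i\leq k-1$, and let
$L_k=R/Y$. These numbers are at least $1$. By \eqref{eq:sizes} and our
hypothesis on $\beta$,
$$
L_1\cdots L_k\,\xi_Q(\beta)\geq\frac{R^kU}{K^wY}\cdot\frac{Q}{R^kY}
\geq\frac{R^\eta U}{Y^2}
\quad\text{ and }\quad
\frac1Q\geq\frac{R^\eta U}{Y^2}.
$$
Apply Lemma \ref{lem:dilate} $k$ times in succession, at a total cost of a
factor $O((\log R)^k)$. We obtain positive integers $m_i\leq L_i$ whose
product $m=m_1\cdots m_k$ satisfies
\begin{equation}\label{eq:gap}
\xi_Q(m\beta)\geq R^{\eta/2}U/Y^2.
\end{equation}

Next, put $A(\emptyset)=A_\beta$ and, for $\uu=(\bu_1,\dots,\bu_i)$, define
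recursively
$$
A(\uu,\bu)=A(\uu)\cap\bigl(A(\uu)-m_{i+1}\bu\bigr).
$$
We claim that
\begin{equation}\label{eq:claim}
\#A(\uu)\ll R^nU_i^{\sigma(\uu)-n}
\end{equation}
whenever $0\leq i\leq k-1$ and $\bu_1,\dots,\bu_i$ are integer vectors with
$|\bu_1|\leq U_1,\dots,|\bu_i|\leq U_i$. The case $i=0$ is the desired bound,
and we argue by downward induction.

Suppose that $i=k-1$. Let $M$ be the integer matrix for which
$M\bu=\Gamma(\uu,\bu)$. It is symmetric, being the Hessian of
$\partial_{\bu_1}\cdots\partial_{\bu_{k-1}}f$, and its kernel has dimension
$\sigma(\uu)$. Put
$$
\gamma=m\beta M,\qquad\Delta=2^kC/Y,\qquad P=1/(3n\Delta),
$$
so that $U\leq P\leq Y$ and $m_kP\leq R$. If $\x$ and $\x+m_k\bu$ both lie in
$A(\uu)$, then $A_\beta$ contains all $2^k$ vertices of the parallelepiped at
$\x$ with edges $m_1\bu_1,\dots,m_{k-1}\bu_{k-1},m_k\bu$. Hence
$\langle\gamma\bu\rangle\leq\Delta$, by \eqref{eq:cube}. Each $(m_k,P)$-cell
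therefore contains at most $N_\gamma(P,\Delta)$ points of $A(\uu)$, and
Lemma~\ref{lem:shrink} with $\theta=U/P$ gives
$$
\#A(\uu)\ll(R/P)^nN_\gamma(P,\Delta)\ll(R/U)^nN_\gamma(U,U\Delta/P).
$$
Let $\bu$ be counted by $N_\gamma(U,U\Delta/P)$, and let $v$ be any coordinate
of $M\bu$. Then $|v|\ll R^{-\eta}Q$ by \eqref{eq:sizes}, and
$\langle vm\beta\rangle\ll U/Y^2$. Since $R$ is large, \eqref{eq:gap} forces
$v=0$. Thus $M\bu=\0$, which leaves $O(U^{\sigma(\uu)})$ choices for $\bu$, by
\eqref{eq:trivial}. This proves \eqref{eq:claim} for $i=k-1$.

Now suppose that $i<k-1$ and that the claim holds for $i+1$. We have
$m_{i+1}U_{i+1}\leq R$, and so \eqref{eq:vdc} and Lemma \ref{lem:strata} give
$$
(\#A(\uu))^2\ll\left(\frac{R}{U_{i+1}}\right)^n
\sum_{|\bu|\leq U_{i+1}}R^nU_{i+1}^{\sigma(\uu,\bu)-n}
\ll R^{2n}U_{i+1}^{\sigma(\uu)-n}.
$$
As $U_{i+1}=U_i^2$, we arrive at \eqref{eq:claim} on taking square roots.
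\end{proof}

It remains to sum over the fractions $j/p$ in Lemma \ref{lem:major}. Put
$Q=\min\{Q_j/2,Y^{w/(2^k-1)}\}$. Any integer $1\leq q\leq Q$ is smaller than
$Q_j$, so the definition of $Q_j$ shows that
$$
\langle qj/p\rangle\geq Q_j/p\geq Q/(R^kY).
$$
By Lemma \ref{lem:minor}, or trivially if $Q<1$, it follows that
$$
\#A_{j/p}\ll R^{n+\eta}\left(Q_j^{-n/w}+Y^{-n/(2^k-1)}\right).
$$
Since $n>2w$, a dyadic decomposition and \eqref{eq:few} show that the sum of
$Q_j^{-n/w}$ over those $j$ with $Q_j\geq Y/(2C)$ is $O(Y^{2-n/w})$. There are
$p\leq2R^kY$ values of $j$ in all, and therefore
$$
E(R,Y)\ll R^{n+\eta}\left(Y^{2-n/w}+R^kY^{1-n/(2^k-1)}\right).
$$
This establishes Theorem \ref{t:count}, and with it Theorem \ref{t:main}.

Finally, we check that Theorem \ref{t:main} contains the range \eqref{eq:BS}.
Write $n_0=3(d-1)2^{d-1}$. We have $d(2^d-2)<d2^d\leq n_0$ for $d\geq3$.
Likewise $(d+2)w<3(d+2)2^{d-2}\leq n_0$ for $d\geq4$, while
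$(d+2)w=20<24=n_0$ for $d=3$. Hence $n_d<n_0$, and for $n>n_0$ we have
$$
c_{d,n}=\frac{2(n-n_0)}{n(d-1)^2+2(n-n_0)}<\frac{n-n_0}{2n}<1-\frac{n_d}{n}.
$$

\end{document}
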